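\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[alphabetic]{amsrefs}
\usepackage[T1]{fontenc}
\usepackage{lmodern}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{definition}[thm]{Definition}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\id}{\mathrm{id}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\BFK}{\mathcal{B}}
\newcommand{\Tria}{\mathcal{Y}}

\title{Central coordinates for formal groups over non-commutative rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Nassau's theorem that the Baker--Richter
spectrum $M\xi$ carries the universal strict formal group law over a
possibly non-commutative ring.

The main step is to show that every such law becomes a classical one
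after enlarging the ground ring and changing the coordinate. The
enlargement is an iterated Ore extension. Universality then follows from
Quillen's theorem on $MU$, without any knowledge of the relations in
$M\xi_\ast$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Our subject is the non-commutative counterpart of Quillen's theorem on
complex cobordism. When a complex oriented ring spectrum is not
commutative, its orientation class $x$ may fail to commute with the
coefficients, and the two pullbacks $x,y$ of that class to
$\CP^\infty\times\CP^\infty$ may fail to commute with one another. The
tensor product of line bundles still gives an addition law
\[ x+_Fy=\sum a_{i,j}x^iy^j, \]
as Baker and Richter observed for the Thom spectrum $M\xi$ over
$\Omega\Sigma\CP^\infty$ \cite{BR08}, \cite{BR14}. Nassau \cite{Na}
axiomatized the addition law together with its commutation rules as a
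braided Hopf algebra. His main theorem says that every strict formal group
law of this kind, over any ring $R$, comes from that of $M\xi$ through a
unique map $M\xi_\ast\to R$.

The only earlier proof we know of is the one in \cite{Na}. It first
determines the universal ring for the commutation rules alone, by finding
three families of relations and comparing with free generators of the
derived algebra of a free Lie algebra. It then runs Lazard's induction on
formal group law chunks over this ring. Each step adjoins a generator whose
commutation relations with all earlier ones have to be accounted for.

We avoid all this by making the variables central. The proof has three
parts:
\begin{enumerate}
\item Every strict law over $R$ has a \emph{chart}: over some ring
$S\supset R$ one can write $x=t+z_1t^2+z_2t^3+\cdots$ with $t$ central,
and the law is classical in the coordinate $t$
(section~\ref{sec:central}).
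\item The ring $P=\pi_\ast(M\xi\wedge MU)$ is a chart for $M\xi_\ast$,
and it is a free associative algebra over $MU_\ast$. By Quillen's theorem
it therefore maps to every chart $S$.
\item The coefficients of the law generate $M\xi_\ast$ under the ring
operations and the commutation operators (section~\ref{sec:mxi}). Hence
the map $P\to S$ takes $M\xi_\ast$ into $R$, and no other map
$M\xi_\ast\to R$ is possible (section~\ref{sec:univ}).
\end{enumerate}
The new idea is in the first part. The leading obstruction to the
centrality of a coordinate is a derivation. We adjoin an element that makes
this derivation inner, use it to correct the coordinate, and repeat. Since
Ore extensions always exist and contain the ring they extend, no relations
have to be checked.

We quote the commutative theorem of Lazard and Quillen, on which \cite{Na}
relies as well, and the integral homology of $MU$ and $M\xi$. From
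\cite{Na} we take the definitions and the statement, but no results. The
$p$-local splitting of $M\xi$ from \cite{BR08} is not needed either.

Several ingredients have a history. The expansion of the orientation of
$M\xi$ in a central variable, over $H_\ast M\xi$, is due to Baker and
Richter \cite{BR14}. It is used by Morava \cite{Mo} and underlies the
computations of \cite{Na}; our charts abstract from it. The closest
precursor of section~\ref{sec:central} is the strictification lemma of
\cite{Na}, which adjoins one unit to normalize the leading part of the
braiding. That paper also points out that the braiding can be read as an
action of the commutation operators on power series. Removing an inner
derivation by a change of variable is a standard device for the skew
polynomial rings of Ore \cite{Ore}; for power series with general
commutation rules see \cite{BT} and \cite{Du}. Working with all numbers of
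variables at once is in the spirit of Hausmann's global group laws
\cite{Ha}, and the comparison of two orientations on a smash product
follows Adams \cite{Ad}*{Part~II}.

Rings are associative and unital, and $[a,b]=ab-ba$. Tensor products of
power series rings are completed and maps between them are continuous. All
axioms below are identities among coefficients, so a law over a graded ring
is also a law over the underlying ungraded ring. We treat the ungraded
case and recover the grading at the end.

\section{Formal group laws and charts}\label{sec:def}

\subsection{The definition}
Let $\BFK=\ZZ\langle\phi_1,\phi_2,\ldots\rangle$ be the Hopf algebra of
Brouder, Frabetti and Krattenthaler \cite{BFK}. A $\BFK$-module algebra
is a ring $R$ with additive operators $\phi_0=\id,\phi_1,\phi_2,\ldots$
such that the rule
\begin{equation}\label{eq:phi}
 xr=\sum_{k\ge0}\phi_k(r)x^{k+1}\qquad(r\in R)
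\end{equation}
makes the left $R$-module $T=R[[x]]$ into a ring. We write $m$ and $u$ for
its multiplication and unit, and $\epsilon\colon T\to R$ for the constant
term. Let $T_n$ be the $n$-th tensor power of $T$ over $R$, with $T_0=R$.
Its elements are the series
$\sum r_\alpha x^\alpha=\sum r_\alpha x_1^{\alpha_1}\cdots x_n^{\alpha_n}$
with $r_\alpha\in R$. In $T_2$ we write $x,y$ for $x_1,x_2$.

\begin{definition}[Nassau]\label{def:fgl}
A (one-dimensional commutative) \emph{formal group law} $F$ over $R$
consists of bimodule maps $\Upsilon\colon T_2\to T_2$,
$\Delta\colon T\to T_2$ and $\chi\colon T\to T$ such that
\begin{enumerate}
\item $\Upsilon^2=\id$, and $\Upsilon$ satisfies the Yang--Baxter equation;
\item each $f\in\{m,u,\Delta,\epsilon\}$ commutes with $\Upsilon$: moving
a tensor factor across the output of $f$, from either side, is the same as
moving it across the input;
\item $(T,m,u,\Delta,\epsilon,\chi)$ satisfies the axioms of a commutative
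and cocommutative Hopf algebra, with $\Upsilon$ in the role of the flip.
\end{enumerate}
\end{definition}

The tensor product of algebras, formed with $\Upsilon$, makes each $T_n$ a
ring. The \emph{coefficients} $\Upsilon_{i,j},a_{i,j}\in R$ of $F$ are
defined by
\begin{equation}\label{eq:coeff}
 yx=\Upsilon(xy)=\sum_{i,j\ge0}\Upsilon_{i,j}x^{i+1}y^{j+1},\qquad
 \Delta(x)=\sum_{i,j\ge0}a_{i,j}x^iy^j .
\end{equation}
The law is \emph{strict} if $\Upsilon_{0,0}=1$ and $\Upsilon_{i,0}=0$ for
$i>0$, that is, if $yx\equiv xy$ modulo $y^2$.

The operators $\phi_k$ and the coefficients determine $\Upsilon$ and
$\Delta$, and hence the antipode $\chi$. So a map of rings with formal
group laws, or \emph{morphism} for short, is a ring homomorphism that
commutes with the $\phi_k$ and preserves the $\Upsilon_{i,j}$ and
$a_{i,j}$.

\subsection{Structure maps}\label{sec:str}
A \emph{structure map} $T_n\to T_l$ is a composite of maps
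$\id\otimes f\otimes\id$ with $f\in\{m,u,\Delta,\epsilon,\Upsilon\}$.
Examples are the inclusion $T_n\subset T_{n+1}$, the maps $T\to T_n$ with
$x\mapsto x_i$, and the retractions $T_{n+1}\to T_n$ that send $x_{n+1}$
to $0$ or to some $x_i$. Structure maps fix $R$ and commute with the
augmentations $T_n\to R$.

Conditions (1) and (2) say that the $T_n$ and the structure maps form a
symmetric monoidal category. In any such category the symmetry of a tensor
product of algebras is an algebra map, and so are the multiplication of a
commutative algebra and tensor products of algebra maps. By (3), therefore,
\emph{all structure maps are ring homomorphisms}.

The \emph{order} of a series is the least total degree of its terms. Since
$\Upsilon$ commutes with $\epsilon$ and $m$, it maps $Tx^i\otimes Tx^j$
into $Tx^j\otimes Tx^i$. Thus the order of a product is at least the sum of
the orders. Conversely, a series of order $\ge d$ is a finite sum of left
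multiples of monomials of degree $d$. So the series of order $\ge d$ form
the $d$-th power of the augmentation ideal $I_n\subset T_n$.

\subsection{Charts}
We use the word \emph{classical} for an ordinary one-dimensional
commutative formal group law over a commutative ring. The variables $s,t$
will always be central.

\begin{definition}\label{def:chart}
A \emph{chart} for $F$ consists of a ring $S$ that contains $R$ as a
subring, a series $z(t)=t+z_1t^2+z_2t^3+\cdots\in S[[t]]$, and a classical
formal group law $G$ over the centre of $S$, such that in $S[[s,t]]$
\begin{align}
 z(t)\,r&=\sum_k\phi_k(r)\,z(t)^{k+1}\qquad\text{for all }r\in R,
 \label{eq:c1}\\
 z(t)\,z(s)&=\sum_{i,j}\Upsilon_{i,j}\,z(s)^{i+1}z(t)^{j+1},
 \label{eq:c2}\\
 z(G(s,t))&=\sum_{i,j}a_{i,j}\,z(s)^iz(t)^j.\label{eq:c3}
\end{align}
\end{definition}

\begin{remark}\label{rem:unique}
The series $z(s)^iz(t)^j$ equals $s^it^j$ up to terms of higher order.
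Every element of $S[[s,t]]$ therefore has a unique expansion in these
series with left coefficients in $S$. In particular a chart determines the
$\phi_k(r)$, the $\Upsilon_{i,j}$ and the $a_{i,j}$.
\end{remark}

\begin{remark}\label{rem:strict}
A law that has a chart is strict. Indeed, the coefficient of $t$ in
\eqref{eq:c2} gives $z(s)=\sum_i\Upsilon_{i,0}z(s)^{i+1}$.
\end{remark}

\section{Making the coordinate central}\label{sec:central}

The goal of this section is the converse of Remark~\ref{rem:strict}.

\begin{thm}\label{thm:chart}
Every strict formal group law has a chart.
\end{thm}

We fix a strict law $F$ over $R$ and enlarge all the rings $T_n$
simultaneously.

\subsection{Extensions}
\begin{definition}
An \emph{extension} $A$ consists of a free abelian group $V$ with a
distinguished basis element $1$ and of ring structures on the groups
$A_n=V\otimes_\ZZ T_n$, $n\ge0$, with unit $1\otimes1$. We require that
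$(v\otimes a)(1\otimes a')=v\otimes aa'$, and that $\id_V\otimes f$ be a
ring homomorphism for every structure map $f$.
\end{definition}

The tensor product with $V$ is not completed. We write $f$ for
$\id_V\otimes f$, and regard $T_n$ and $A_0$ as subrings of $A_n$. Structure
maps fix $A_0$. An element of $A_n$ is determined by its expansion
$\sum c_\alpha x^\alpha$ with $c_\alpha\in A_0$.

In $A_{n+1}$ we write $y$ for the last variable $x_{n+1}$. The left ideals
$A_{n+1}y$ and $A_nI_n$ are kernels of structure maps, so they are
two-sided. Their powers are therefore
\[ (y^j):=A_{n+1}y^j\qquad\text{and}\qquad A_nI_n^d . \]
The first consists of the elements without terms of $y$-degree $<j$, the
second of the elements of order $\ge d$. Every element of $(y^j)$ is
congruent modulo $(y^{j+1})$ to $ay^j$ for a unique $a\in A_n$.

Let $p=x+c_2x^2+\cdots\in A_1$ be a polynomial with left coefficients in
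$A_0$, and let $k\ge1$. We call $p$ \emph{$k$-central} if
\[ [a,p(y)]\in(y^{k+1})\qquad\text{for all $n\ge0$ and all $a\in A_n$.} \]
In the trivial extension $V=\ZZ$ the polynomial $x$ is $1$-central. For
$a\in R$ the condition follows from \eqref{eq:phi}, for $a=x_i$ it is
strictness, and these elements generate a dense subring of $T_n$.

\subsection{The obstruction is a derivation}
Let $p$ be $k$-central in an extension $A$. As $p(y)\equiv y$ modulo
$(y^2)$, we have $ya\equiv ay$ modulo $(y^2)$ for $a\in A_n$, and hence
\begin{equation}\label{eq:move}
 y^{k+1}a\equiv ay^{k+1}\mod(y^{k+2}).
\end{equation}
Define additive maps $\delta\colon A_n\to A_n$ by
\begin{equation}\label{eq:delta}
 [a,p(y)]\equiv\delta(a)\,y^{k+1}\mod(y^{k+2}).
\end{equation}

\begin{lemma}\label{lem:delta}
The maps $\delta$ are derivations and commute with all structure maps.
Moreover $\delta(p)\in A_1$ has order at least $k+2$.
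\end{lemma}
\begin{proof}
The Leibniz rule follows from $[aa',p(y)]=a[a',p(y)]+[a,p(y)]a'$ and
\eqref{eq:move}. If $f\colon A_n\to A_l$ is a structure map, then
$f\otimes\id\colon A_{n+1}\to A_{l+1}$ is a structure map that extends $f$
and sends $y$ to $y$. Applying it to \eqref{eq:delta} gives
$\delta f=f\delta$.

Now $\delta(p)$ is the coefficient of $y^{k+1}$ in
$\gamma=[p(x),p(y)]\in A_2$. So it is enough to show that $\gamma$ has
order at least $2k+3$. We know that
\[ \gamma\in(y^{k+1}),\qquad \Upsilon(\gamma)=-\gamma,\qquad m(\gamma)=0. \]
Suppose that $\gamma\neq0$, and let $\sum_{i+j=d}c_{i,j}x^iy^j$ be its
part of lowest degree. Since $\Upsilon_{0,0}=1$, the element
$\Upsilon(x^iy^j)=y^ix^j$ equals $x^jy^i$ up to terms of higher order. The
three properties of $\gamma$ thus give
\[ c_{i,j}=0\ \text{ for }j\le k,\qquad c_{i,j}=-c_{j,i},\qquad
 \sum_{i+j=d}c_{i,j}=0 . \]
If $d\le2k+2$, the first two equations leave only $c_{k+1,k+1}$, and the
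third shows that this vanishes too. Hence $d\ge2k+3$.
\end{proof}

\begin{lemma}\label{lem:ore}
There is an extension $A'\supset A$ with underlying group
$\ZZ[b]\otimes V$ in which $p'=p+bx^{k+1}$ is $(k+1)$-central.
\end{lemma}
\begin{proof}
Let $A'_n=A_n[b;\delta]$ be the Ore extension. This is the ring that is
free as a right $A_n$-module on $1,b,b^2,\ldots$ and in which
$[b,a]=\delta(a)$ for $a\in A_n$. It exists for any derivation of any ring
\cite{GW}*{Ch.~2}. The structure maps commute with $\delta$, so they extend
to ring homomorphisms fixing $b$. Thus $A'$ is an extension.

We compute in $A'_{n+1}$ modulo $(y^{k+2})$. For $a\in A_n$, equations
\eqref{eq:move} and \eqref{eq:delta} give
\[ [a,p'(y)]\equiv\delta(a)y^{k+1}+(ab-ba)y^{k+1}=0 . \]
Next, $[b,p(y)]=\delta(p(y))$ is the image of $\delta(p)$ under the
structure map $x\mapsto y$. It vanishes modulo $(y^{k+2})$ by
Lemma~\ref{lem:delta}. So, modulo this ideal, $b$ commutes with $p(y)$, and
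therefore also with $p(y)+b\,p(y)^{k+1}\equiv p'(y)$. Since $A_n$ and $b$
generate $A'_n$, the lemma follows.
\end{proof}

\subsection{Passing to the limit}
\begin{proof}[Proof of Theorem~\ref{thm:chart}]
Start from $p_1=x$ in the trivial extension and apply Lemma~\ref{lem:ore}
repeatedly. We obtain an increasing chain of extensions, with $p_k$ being
$k$-central in the $k$-th of them and $p_{k+1}=p_k+b_kx^{k+1}$. Their union
is an extension $A$, and $S=A_0$ contains $R$.

Let $\hat A_n$ be the completion of $A_n$ at the ideal $A_nI_n$. It
consists of all series $\sum c_\alpha x^\alpha$ with $c_\alpha\in S$ and
contains $T_n$. The structure maps extend to continuous ring homomorphisms
fixing $S$. Put
\[ t=\lim p_k=x+b_1x^2+b_2x^3+\cdots\in\hat A_1, \]
and let $t_i\in\hat A_n$ be its image under $x\mapsto x_i$.

An element $a\in A_n$ lies in the $k$-th extension for all large $k$, and
then $[a,p_k(y)]\in(y^{k+1})$. In the limit, $t_{n+1}$ commutes with $A_n$
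and hence with $\hat A_n$. Applying the retraction
$\hat A_{n+1}\to\hat A_n$ with $x_{n+1}\mapsto x_i$ shows that $t_i$ is
central in $\hat A_n$. Since $t_1^{\alpha_1}\cdots t_n^{\alpha_n}$ equals
$x^\alpha$ up to terms of higher order, we conclude that
\[ \hat A_n=S[[t_1,\ldots,t_n]] \]
is an ordinary power series ring in central variables.

Define $z$ and $G$ by $x=z(t)$ and $\Delta(t)=G(t_1,t_2)$. The element $t$
commutes with $S$ and $\Delta$ fixes $S$, so the coefficients of $G$ are
central in $S$. The structure maps now act by substitution in the $t_i$.
The counit, coassociativity and cocommutativity of $\Delta$ thus say that
$G$ is a classical formal group law. Finally, substituting $x_i=z(t_i)$ in
\eqref{eq:phi} and \eqref{eq:coeff}, and using
$\Delta(x)=z(\Delta(t))$, gives \eqref{eq:c1}--\eqref{eq:c3}.
\end{proof}

\begin{remark}
In the first step $\delta$ restricts to $-\phi_1$ on $R$, and $z_1=-b_1$.
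So $\phi_1(r)=[z_1,r]$, in agreement with the formula found for $M\xi$ in
\cite{Na}. The ring $S$ is a free right $R$-module on ordered monomials in
the $b_k$. It is an algebraic substitute for $E_\ast MU$ that is available
whether or not $R$ is the coefficient ring of a spectrum $E$.
\end{remark}

\section{The formal group of $M\xi$ and its chart}\label{sec:mxi}

\subsection{What we quote from topology}
Let $H=H\ZZ$. We write $x_H$ for its complex orientation and $t$ for that
of $MU$. The following three facts are used.
\begin{enumerate}
\item[(a)] The classical law $G_{MU}$ over $MU_\ast$ is universal: every
classical law over a commutative ring is its image under a unique ring
homomorphism. In particular its coefficients generate $MU_\ast$
(Quillen \cite{Qu}).
\item[(b)] If $x_H=t+\sum_{k\ge1}\ell_kt^{k+1}$ in
$(H\wedge MU)^\ast\CP^\infty$, then $H_\ast MU=\ZZ[\ell_1,\ell_2,\ldots]$
(see \cite{Ad}*{Part~II}).
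\item[(c)] $M\xi$ is a connective ring spectrum with $\pi_0=\ZZ$. It has a
complex orientation $x$ and a ring map $\tau\colon M\xi\to MU$ that takes
$x$ to $t$. If $x=x_H+\sum_{k\ge1}\bar Z_kx_H^{k+1}$ in
$(M\xi\wedge H)^\ast\CP^\infty$, then $H_\ast M\xi$ is the free associative
ring on the $\bar Z_k$ (see \cite{BR14}*{sections 1 and 2}). This is a
consequence of the Bott--Samelson theorem and the Thom isomorphism.
\end{enumerate}

We recall how the law $F_{M\xi}$ is defined. The Atiyah--Hirzebruch
spectral sequence gives $M\xi^\ast\CP^\infty=M\xi_\ast[[x]]$, and $x$
commutes with the coefficients modulo $x^2$ \cite{BR14}*{section 2}. This
defines the $\phi_k$ through \eqref{eq:phi}. The same spectral sequence
shows that the cross product identifies $T_n$ with the cohomology of
$(\CP^\infty)^n$. The diagonal, the flip, the tensor product and complex
conjugation induce $m$, $\Upsilon$, $\Delta$ and $\chi$. The axioms of
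Definition~\ref{def:fgl} hold because $\CP^\infty$ is an abelian group up
to homotopy. The operator $\phi_k$ raises degrees by $2k$, and
\[ |\Upsilon_{i,j}|=2(i+j),\qquad |a_{i,j}|=2(i+j-1). \]

\subsection{The chart $\pi_\ast(M\xi\wedge MU)$}
Let $P=\pi_\ast(M\xi\wedge MU)$. Since $MU$ is homotopy commutative, the
even classes that come from $MU$ are central in
$(M\xi\wedge MU)$-cohomology. In particular $MU_\ast$ is central in $P$, and
the cohomology of $(\CP^\infty)^n$ is the ordinary power series ring
$P[[t_1,\ldots,t_n]]$. Define $Z_k\in P_{2k}$ by
\[ x=Z(t)=t+Z_1t^2+Z_2t^3+\cdots . \]
For a finite sequence $e$ of exponents let $Z^e=Z_1^{e_1}Z_2^{e_2}\cdots$
be the ordered monomial.

\begin{lemma}\label{lem:P}\leavevmode
\begin{enumerate}
\item $P$ is the free associative $MU_\ast$-algebra on $Z_1,Z_2,\ldots$.
\item The $Z^e$ form a basis of $P$ as a left $M\xi_\ast$-module.
\item $(P,Z,G_{MU})$ is a chart for $F_{M\xi}$. In particular $F_{M\xi}$
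is strict.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $E$ be a connective ring spectrum with $\pi_0E=\ZZ$, and let $X$ be a
connective spectrum. Suppose that a family of homogeneous elements of
$E_\ast X$ maps to a $\ZZ$-basis of $H_\ast X$. Then the spectral sequence
of left $E_\ast$-modules $E_\ast\otimes H_\ast X\Rightarrow E_\ast X$ is
generated by permanent cycles. It collapses, and the family is an
$E_\ast$-basis of $E_\ast X$.

The ring map $P\to H_\ast M\xi$ induced by $MU\to H$ sends $Z_k$ to
$\bar Z_k$. Taking $E=MU$, $X=M\xi$ and the family of all words in the
$Z_k$, we get (1) from (c). The ring map $P\to H_\ast MU$ induced by
$M\xi\to H$ sends $Z_k$ to $\ell_k$. Taking $E=M\xi$, $X=MU$ and the family
of the $Z^e$, we get (2) from (b).

By (2), $M\xi_\ast$ is a subring of $P$. The map $M\xi\to M\xi\wedge MU$
sends $x_i$ to $Z(t_i)$ and $\Delta(x)$ to $Z(G_{MU}(t_1,t_2))$. It
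therefore turns \eqref{eq:phi} and \eqref{eq:coeff} into
\eqref{eq:c1}--\eqref{eq:c3}. Strictness follows by
Remark~\ref{rem:strict}.
\end{proof}

\subsection{Generators}
\begin{lemma}\label{lem:gen}
Let $C\subset M\xi_\ast$ be the smallest subring that contains all
$\Upsilon_{i,j}$ and $a_{i,j}$ and is stable under the $\phi_k$. Then
$C=M\xi_\ast$.
\end{lemma}
\begin{proof}
The subring $C$ is graded. Its part $C_+$ of positive degree is stable
under the $\phi_k$, so \eqref{eq:c1} shows that $Z_kC_+\subset C_+P$ for
all $k$. By Lemma~\ref{lem:P}(1) the right ideal $C_+P$ is thus two-sided.

Over $P/C_+P$ the equations \eqref{eq:c2} and \eqref{eq:c3} become
\[ Z(t)Z(s)=Z(s)Z(t),\qquad Z(G_{MU}(s,t))=Z(s)+Z(t). \]
By the first, $P/C_+P$ is commutative. By the second, $G_{MU}$ becomes
$Z^{-1}(Z(s)+Z(t))$, whose coefficients are integral polynomials in the
$Z_k$. It follows from (a) that the $Z_k$ generate $P/C_+P$ as a ring. In
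other words
\[ P=\sum_e\ZZ\,Z^e+C_+P, \]
and induction on the degree gives $P=\sum_eC\,Z^e$. Now write an element
$w\in M\xi_\ast$ as $\sum c_eZ^e$ with $c_e\in C$. By
Lemma~\ref{lem:P}(2), $w$ equals the coefficient of $Z^0=1$, which lies in
$C$.
\end{proof}

\section{Universality}\label{sec:univ}

\subsection{The main theorem}
\begin{thm}[Nassau]\label{thm:main}
Let $R$ be a $\BFK$-module algebra with a strict formal group law
$F=(\Upsilon,\Delta,\chi)$. There is a unique map of $\BFK$-module algebras
$\theta\colon M\xi_\ast\to R$ that carries the braiding of $M\xi$ to
$\Upsilon$ and satisfies $\theta_\ast F_{M\xi}=F$. If $R$ and $F$ are
graded, then $\theta$ preserves degrees.
\end{thm}
\begin{proof}
Choose a chart $(S,z,G)$ for $F$ by Theorem~\ref{thm:chart}. By (a), the
law $G$ is classified by a ring homomorphism from $MU_\ast$ to the centre
of $S$. By Lemma~\ref{lem:P}(1) this extends to a ring homomorphism
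\[ g\colon P\to S,\qquad g(Z_k)=z_k . \]
Apply $g$ to the equations \eqref{eq:c1}--\eqref{eq:c3} of the chart $P$,
and compare the result with the equations of the chart $S$. By
Remark~\ref{rem:unique}, $g$ sends the coefficients $\Upsilon_{i,j}$ and
$a_{i,j}$ of $F_{M\xi}$ to those of $F$, and
\[ g(\phi_k(w))=\phi_k(g(w))\qquad
 \text{whenever $w\in M\xi_\ast$ and $g(w)\in R$.} \]
So the subring $M\xi_\ast\cap g^{-1}(R)$ contains the coefficients of
$F_{M\xi}$ and is stable under the $\phi_k$. By Lemma~\ref{lem:gen} it is
all of $M\xi_\ast$. Hence $g$ restricts to a morphism
$\theta\colon M\xi_\ast\to R$.

Any two morphisms agree on a subring that contains the coefficients and is
stable under the $\phi_k$, so they are equal by Lemma~\ref{lem:gen}. In the
graded case the coefficients and operators of $F$ have the same degrees as
those of $F_{M\xi}$, and the same lemma shows that $\theta$ preserves
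degrees.
\end{proof}

\subsection{A basis for $M\xi_\ast$}
The induction in \cite{Na} also yields a module basis of $M\xi_\ast$. Our
proof did not need this basis, but it is easily recovered. Let
$\Tria\subset M\xi_\ast$ be the smallest subring that contains the
$\Upsilon_{i,j}$ and is stable under the $\phi_k$. Recall from
\cite{Ad}*{Part~II} that $MU_\ast$ is a polynomial ring with one generator
in each positive even degree, and that $\pi_\ast(MU\wedge MU)$ is a
polynomial algebra over the right copy of $MU_\ast$ on the coefficients
that express the left orientation through the right one. By (a) the map
$\tau_\ast\colon M\xi_\ast\to MU_\ast$ is onto.

\begin{corollary}[Nassau]
Let $X_n\in M\xi_{2n}$, $n\ge1$, be lifts of polynomial generators of
$MU_\ast$. Then the ordered monomials $X^e$ form a basis of $M\xi_\ast$ as
a left $\Tria$-module.
\end{corollary}
\begin{proof}
As in Lemma~\ref{lem:gen}, $\Tria_+P$ is a two-sided ideal that contains
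all $[Z_i,Z_j]$. By Lemma~\ref{lem:P}(1) these commutators generate the
kernel of $P\to\pi_\ast(MU\wedge MU)$. So the kernel of $\tau_\ast$ lies in
$\Tria_+P$, and by Lemma~\ref{lem:P}(2) it lies in $\Tria_+M\xi_\ast$.
Induction on the degree shows that the $X^e$ span $M\xi_\ast$ over $\Tria$.

Solving \eqref{eq:c1} and \eqref{eq:c2} recursively shows that
$\Tria\subset\ZZ\langle Z_1,Z_2,\ldots\rangle$. By Lemma~\ref{lem:P}(2)
this free ring then contains the direct sum $\bigoplus_e\Tria Z^e$. Since
$|X^e|=|Z^e|$, the free $\Tria$-module on symbols $X^e$ is in each degree a
free abelian group of rank at most that of $H_\ast M\xi$. This is also the
rank of $M\xi_\ast$, so the surjection onto $M\xi_\ast$ is injective.
\end{proof}

\end{document}
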